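\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\def\R{\mathbb R}
\def\EX{\mathbb E}
\def\floor#1{\left\lfloor #1 \right\rfloor}
\def\finito{{\hspace*{\fill} \mbox{$\blacksquare$}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{A short proof of the tightness of Tiet\"{a}v\"{a}inen's bound\\ for $k$-wise independent distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2017, Bazzi proved that a $k$-wise independent distribution on $\{0,1\}^n$ can have covering radius at least $\frac n2-\sqrt{kn}$, provided that $k$ is large enough and $k\leq \frac{n^{1/3}}{\log^2 n}$. His argument rests on an inequality for low degree polynomials, which he obtained from approximation theory. We give a short elementary proof of both the theorem and the inequality. Among the weight distributions having the required binomial moments, we take one whose next even moment is smallest. Lagrange interpolation shows that its support is covered by a few pairs of consecutive integers, and Parseval's identity and the Cauchy--Schwarz inequality show that these pairs are close to $\frac n2$. The proof needs no upper bound on $k$. A small refinement shows that Tiet\"{a}v\"{a}inen's bound is asymptotically tight for $k$-wise independent distributions, leading constant included, whenever $k\to\infty$.
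\end{abstract}

\section{Introduction}\label{intro}

The {\em covering radius} of a probability distribution $\mu$ on $\{0,1\}^n$ is the largest Hamming distance from a point of the cube to the support of $\mu$. We say that $\mu$ is {\em $k$-wise independent} if its projection on every set of $k$ coordinates is uniform. The standard example is the uniform distribution on a linear code of dual distance greater than $k$.

Tiet\"{a}v\"{a}inen bounded the covering radius of such codes, and his argument applies to all $k$-wise independent distributions. We quote the bound in the form given in \cite[Corollary 1.3]{Baz17}. It is used here only for comparison.

\begin{theorem}[Tiet\"{a}v\"{a}inen \cite{T90,T91}]\label{tiet}
{\bf (Upper bound on the covering radius)}
If $1\leq k<n$, then the covering radius $R$ of any $k$-wise independent distribution on $\{0,1\}^n$ satisfies
\[
\frac n2-R\geq
\begin{cases}
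(1-s^{-1/3})\sqrt{s(n-s)} & \mbox{if $k=2s-1$,}\\
(1-s^{-1/3})\sqrt{s(n-1-s)}+\frac12 & \mbox{if $k=2s$.}
\end{cases}
\]
\end{theorem}

When $k\to\infty$ and $k=o(n)$, the right side is $(1-o(1))\sqrt{kn/2}$. Bazzi showed that this is the correct order of magnitude for small $k$.

\begin{theorem}[Bazzi {\cite[Theorems 1.5 and 1.6]{Baz17}}]\label{bazzi}
{\bf (Tightness up to a constant factor)}
For suitable absolute constants $k_0$ and $n_0$, the following hold whenever $n\geq n_0$ and $k_0\leq k\leq \frac{n^{1/3}}{\log^2 n}$.
\begin{itemize}
\item[a)] Some $k$-wise independent distribution on $\{0,1\}^n$ has covering radius at least $\frac n2-\sqrt{kn}$.
\item[b)] If a real polynomial $f$ of degree at most $k$ is nonpositive at all $w\in\{0,\ldots,n\}$ with $|w-\frac n2|\leq\sqrt{kn}$, then $\sum_{w=0}^n\binom nw f(w)\leq 0$.
\end{itemize}
\end{theorem}

Bazzi's proof in fact gives $\sqrt{0.93kn}$ in place of $\sqrt{kn}$. He establishes (b) using Lebesgue constants of quantized and translated Chebyshev sequences, Markov's inequality for derivatives, the de Moivre--Laplace theorem, and Hoeffding's inequality. He then obtains (a) by linear programming duality. We use none of these tools, and construct the distribution directly.

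\begin{theorem}\label{main}
{\bf (Distributions on nearly balanced vectors)}
For all integers $1\leq k<n$, there is a $k$-wise independent distribution $\mu$ on $\{0,1\}^n$ such that the Hamming weight $|x|$ of every $x$ in its support satisfies
\[
\left||x|-\frac n2\right|\leq \frac{n}{n-k}\sqrt{\frac{kn}{2}}+1 .
\]
\end{theorem}

This contains Theorem \ref{bazzi}, together with its sharper constant.

\begin{corollary}\label{cor}
{\bf (Bazzi's theorem without the upper bound on $k$)}
Statements (a) and (b) of Theorem \ref{bazzi} hold for all integers $1\leq k\leq n$ with $kn\geq 2500$. If moreover $k\leq n/4$, they hold with $\sqrt{0.93kn}$ in place of $\sqrt{kn}$.
\end{corollary}

Theorem \ref{main} already matches Theorem \ref{tiet} asymptotically when $k\to\infty$ and $k=o(n)$. Refining one step of its proof covers the case $k=\Theta(n)$ as well.

\begin{theorem}\label{sharp}
{\bf (Asymptotic tightness for all $k$)}
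The right side in Theorem \ref{main} can be replaced by $\sqrt{m(n+1-m)}+1$, where $m=\floor{k/2}$. Consequently, the largest covering radius $R^*$ of a $k$-wise independent distribution on $\{0,1\}^n$ satisfies, uniformly in $n>k$,
\[
\frac n2-R^*=\left(1+O(k^{-1/3})\right)\sqrt{\frac k2\left(n-\frac k2\right)}.
\]
\end{theorem}

These results answer the first two of the three questions that close \cite{Baz17}. The restriction to $k\leq n^{1/3}/\log^2 n$ is unnecessary, and the asymptotic improvements of Tiet\"{a}v\"{a}inen's bound known for linear codes of large dual distance do not extend to distributions.

The closest other result is due to Boppana, H{\aa}stad, Lee, and Viola \cite{BHLV}. They showed that the largest $k$ for which the vectors with $||x|-\frac n2|\leq t$ support a $k$-wise independent distribution is $\Theta(t^2/n+1)$. This has no restriction on $k$, but its explicit form, as quoted in \cite{DILV}, is $t=5\sqrt{kn/2}$ for even $k$, which does not imply Theorem \ref{bazzi}. If weights were allowed to be real numbers, Gauss quadrature at the zeros of a Krawtchouk polynomial would solve the problem; see Sun and Wootters \cite{SW26} for a recent account. The difficulty is that weights are integers.

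The first step of our proof is classical, and we reprove it for completeness. That extremal solutions of integer moment problems sit on pairs of consecutive integers goes back at least to Kre\u{\i}n and Nudel'man \cite[Chapter VIII]{KN77} and Pr\'ekopa \cite{P88}; see also \cite{IKLS}. Peled, Yadin, and Yehudayoff \cite{PYY} applied this fact to a different question on $k$-wise independence, the largest probability of the all-ones vector. They met the same polynomials $\prod_i(v-a_i)(v-a_i-1)$ as we do, and compared them with squares by means of discrete Chebyshev polynomials. What we add is to write such a polynomial as $q(v)q(v+1)$ and to read its binomial expectation as a correlation along the edges of the $(n+1)$-dimensional cube. The positions of the roots then play no role in the estimate.

\section{Paper outline}

Section \ref{prelim} fixes notation. Section \ref{moment} constructs the weight distribution, and Section \ref{technique} reduces the problem of locating its support to an inequality for the products $q(v)q(v+1)$. Section \ref{shifted} proves that inequality, and Section \ref{together} deduces Theorem \ref{main} and Corollary \ref{cor}. Section \ref{large}, which is not needed for Bazzi's theorem, proves Theorem \ref{sharp}. Section \ref{conc} lists remaining questions.

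\section{Preliminaries}\label{prelim}

\subsection{Terminology}

We write $[0:n]$ for $\{0,\ldots,n\}$ and $B_n(w)=2^{-n}\binom nw$ for the binomial distribution on it. A subscript on $\EX$ names the distribution, except that $\EX_x$ and $\EX_y$ denote uniform averages over a cube. The $i$'th unit vector is $e_i$, and vectors are added modulo $2$. A set of integers is {\em separated} if no two of its elements are consecutive integers.

\subsection{Fourier transform preliminaries}

Every $g:\{0,1\}^N\to\R$ has a unique expansion $g(x)=\sum_{z\in\{0,1\}^N}\widehat g(z)(-1)^{\langle x,z\rangle}$. If $g$ is given by a polynomial of degree at most $m$, then $\widehat g(z)=0$ for $|z|>m$. Parseval's identity says that $\EX_x\, g(x)h(x)=\sum_z\widehat g(z)\widehat h(z)$. Translating $h$ by $e_i$ multiplies $\widehat h(z)$ by $(-1)^{z_i}$, so averaging over $i$ gives the standard formula
\begin{equation}\label{edge}
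\frac1N\sum_{i=1}^N\EX_x\, g(x)h(x+e_i)=\sum_z\left(1-\frac{2|z|}{N}\right)\widehat g(z)\widehat h(z).
\end{equation}

\section{Minimizing the next moment}\label{moment}

\begin{lemma}\label{pairs}
{\bf (Weight distribution)}
For all integers $n\geq1$ and $m\geq 0$, there is a probability distribution $\nu$ on $[0:n]$ such that:
\begin{itemize}
\item[i)] $\EX_\nu f=\EX_{B_n}f$ for every polynomial $f$ of degree at most $2m+1$;
\item[ii)] every separated subset of the support of $\nu$ has at most $m+1$ elements.
\end{itemize}
\end{lemma}
{\bf Proof:}
The distributions satisfying (i) form a compact set containing $B_n$. Let $\nu$ minimize $\EX_\nu w^{2m+2}$ over this set.

Suppose that its support contains $m+2$ separated points $w_0<w_2<\cdots<w_{2m+2}$. Insert the points $w_{2i+1}=w_{2i}+1$ for $0\leq i\leq m$, so that $w_0<w_1<\cdots<w_{2m+2}$. Put
\[
\lambda_i=\prod_{j\neq i}\frac{1}{w_i-w_j},
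\]
which is positive for even $i$ and negative for odd $i$. By Lagrange interpolation, if $\deg f\leq 2m+2$, then $\sum_i\lambda_if(w_i)$ is the coefficient of $v^{2m+2}$ in $f(v)$.

Replace each mass $\nu(w_i)$ by $\nu(w_i)-\epsilon\lambda_i$. Mass is removed only from points of the support, so all masses stay nonnegative for small $\epsilon>0$. The moments of order $0,\ldots,2m+1$ are unchanged, while the moment of order $2m+2$ drops by $\epsilon$. This contradicts the choice of $\nu$.
\finito

\section{Proof technique}\label{technique}

By (ii), the support of $\nu$ is covered by at most $m+1$ pairs of consecutive integers. To locate the leftmost pair, we test $\nu$ against the polynomial whose roots are the other pairs. It has the following form.

\begin{definition}
A {\em shifted product} is a polynomial $Q(v)=q(v)q(v+1)$, where $q\in\R[v]$ is nonzero.
\end{definition}

\begin{lemma}\label{reduction}
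{\bf (Reduction to shifted products)}
Let $1\leq k\leq n$ and $\rho\geq0$. Assume that every shifted product $Q$ of degree at most $k$ satisfies
\begin{equation}\label{goal}
\left|\EX_{B_n}\left(w-\frac n2\right)Q(w)\right|\leq\rho\,\EX_{B_n}Q .
\end{equation}
Then some $k$-wise independent distribution on $\{0,1\}^n$ is supported on vectors with $||x|-\frac n2|\leq\rho+1$.
\end{lemma}
{\bf Proof:}
Take $\nu$ from Lemma \ref{pairs} with $m=\floor{k/2}$, and let $S$ be its support. Let $a_0=\min S$, and let $a_i$ be the least element of $S$ exceeding $a_{i-1}+1$, for as long as there is one. The resulting set $\{a_0,\ldots,a_r\}$ is separated, so $r\leq m$, and the pairs $\{a_i,a_i+1\}$ cover $S$. Consider the shifted product
\[
Q(v)=\prod_{i=1}^r(v-a_i-1)(v-a_i),
\]
which is $1$ if $r=0$. It is nonnegative on the integers and positive at $a_0$, hence $\EX_{B_n}Q>0$. It vanishes at every point of $S$ greater than $a_0+1$. Since $vQ(v)$ has degree at most $2m+1$, (\ref{goal}) and (i) give
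\[
\left(\frac n2-\rho\right)\EX_{B_n}Q\leq\EX_{B_n}wQ(w)=\EX_\nu wQ(w)\leq(a_0+1)\,\EX_\nu Q=(a_0+1)\,\EX_{B_n}Q .
\]
Thus $\min S\geq\frac n2-\rho-1$. The image of $\nu$ under $w\mapsto n-w$ also satisfies (i) and (ii), so the same argument gives $\max S\leq\frac n2+\rho+1$.

Now draw $w$ from $\nu$, and then draw $x$ uniformly among the vectors of weight $w$. Any $j\leq k$ given coordinates of $x$ are all $1$ with probability
\[
\EX_\nu\binom wj\Big/\binom nj=\EX_{B_n}\binom wj\Big/\binom nj=2^{-j},
\]
because $j\leq 2m+1$. By inclusion--exclusion, the distribution of $x$ is $k$-wise independent.
\finito

\section{Shifted products}\label{shifted}

\begin{lemma}\label{key}
{\bf (Key estimate)}
If $1\leq k<n$, then every shifted product $Q$ of degree at most $k$ satisfies (\ref{goal}) with $\rho=\frac{n}{n-k}\sqrt{kn/2}$.
\end{lemma}
{\bf Proof:}
Write $Q(v)=q(v)q(v+1)$, and define $g(x)=q(|x|)$ on $\{0,1\}^{n+1}$. This function is nonzero and has degree at most $k/2$. Scale $q$ so that $\EX_x\, g(x)^2=1$.

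{\em The right side of (\ref{goal}).}
Fix $i$. The weights of $x$ and $x+e_i$ are $w$ and $w+1$ in some order, where $w$ is the weight of the other $n$ coordinates. Hence $\EX_x\, g(x)g(x+e_i)=\EX_{B_n}Q$. By (\ref{edge}),
\begin{equation}\label{mass}
\EX_{B_n}Q=\sum_{|z|\leq k/2}\left(1-\frac{2|z|}{n+1}\right)\widehat g(z)^2\geq 1-\frac kn .
\end{equation}

{\em The left side of (\ref{goal}).}
Let $u$ have distribution $B_{n-1}$, and put
\[
a=\EX\, q(u)q(u+1),\qquad b=\EX\, q(u+1)q(u+2),\qquad c=\EX\, q(u+1)^2 .
\]
For uniform $y\in\{0,1\}^n$, the numbers $a$ and $b$ are the expectations of $Q(|y|)$ given $y_1=0$ and given $y_1=1$, respectively. Therefore, by the symmetry of the coordinates,
\begin{equation}\label{ab}
\EX_{B_n}Q=\frac{a+b}{2},\qquad
\EX_{B_n}\left(w-\frac n2\right)Q(w)=n\,\EX_y\left(y_1-\frac12\right)Q(|y|)=\frac n2\cdot\frac{b-a}{2}.
\end{equation}
Conditioning on two coordinates of $x$ turns $\EX_x\, g(x)^2=1$ into $\EX\, q(u)^2+2c+\EX\, q(u+2)^2=4$. So the Cauchy--Schwarz inequality gives
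\[
a^2+b^2\leq c\left(\EX\, q(u)^2+\EX\, q(u+2)^2\right)=c(4-2c)\leq2 .
\]
Together with (\ref{mass}) and (\ref{ab}), this yields
\[
\left(\frac{b-a}{2}\right)^2=\frac{a^2+b^2}{2}-\left(\frac{a+b}{2}\right)^2\leq1-\left(1-\frac kn\right)^2\leq\frac{2k}{n}.
\]
By (\ref{ab}), the left side of (\ref{goal}) is at most $\sqrt{kn/2}$. By (\ref{mass}), the right side is at least $\sqrt{kn/2}$.
\finito

\section{Putting things together}\label{together}

Lemmas \ref{reduction} and \ref{key} together prove Theorem \ref{main}.

\paragraph{Proof of Corollary \ref{cor}.}
If $k>n/4$, let $\mu$ be the uniform distribution and let $\Delta=\sqrt{kn}$, which exceeds $n/2$. If $k\leq n/4$, take $\mu$ from Theorem \ref{main} and let $\Delta=\sqrt{0.93kn}$. In this case, since $kn\geq2500$,
\[
\frac{n}{n-k}\sqrt{\frac{kn}{2}}+1\leq\left(\frac{2\sqrt2}{3}+\frac1{50}\right)\sqrt{kn}<0.963\sqrt{kn}<\Delta .
\]
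In both cases $\mu$ is $k$-wise independent and is supported on vectors with $||x|-\frac n2|\leq\Delta$.

The zero vector is at distance at least $\frac n2-\Delta$ from the support of $\mu$, which proves (a). For (b), let $f$ have degree at most $k$ and be nonpositive at all $w\in[0:n]$ with $|w-\frac n2|\leq\Delta$. Each monomial of $f(x_1+\cdots+x_n)$ involves at most $k$ coordinates, so $\EX_{B_n}f=\EX_\mu f(|x|)\leq0$.
\finito

\section{Note on large values of $k$}\label{large}

The factor $\frac{n}{n-k}$ in Lemma \ref{key} matters only when $k=\Theta(n)$. It disappears if we apply the Cauchy--Schwarz inequality to the bilinear form (\ref{edge}) instead of the usual inner product.

\paragraph{Proof of Theorem \ref{sharp}.}
Let $N=n+1$, $t=N-2m$, and $\rho=\sqrt{m(N-m)}$, so that $4\rho^2=N^2-t^2$. If $\rho\geq n/2$, the uniform distribution has the required support. Otherwise $t^2>N^2-n^2>N$, and so
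\[
\gamma=\frac{t-N/t}{n}
\]
is positive. By Lemma \ref{reduction}, it suffices to prove (\ref{goal}) for this $\rho$. We keep the notation $Q,q,g,a,b$ from the proof of Lemma \ref{key}.

Let $[\cdot,\cdot]$ be the symmetric bilinear form (\ref{edge}) on the $n$-dimensional cube. Its Fourier expression shows that it is positive semidefinite on functions of degree at most $n/2$. The functions $g_0(y)=g(y,0)$ and $g_1(y)=g(y,1)$ have degree at most $m\leq n/2$, and they satisfy $[g_0,g_0]=a$ and $[g_1,g_1]=b$. Hence $ab\geq[g_0,g_1]^2$.

Since $g$ is symmetric, $[g_0,g_1]=\EX_x\, g(x)g(x+e_i+e_j)$ for all $i\neq j$. Put $t_z=N-2|z|$, so that $\sum_{i\neq j}(-1)^{z_i+z_j}=t_z^2-N$. Averaging Parseval's identity over the $Nn$ ordered pairs $(i,j)$ gives
\[
[g_0,g_1]=\sum_{|z|\leq m}\frac{t_z-N/t_z}{n}\cdot\frac{t_z}{N}\,\widehat g(z)^2\geq\gamma\sum_{|z|\leq m}\frac{t_z}{N}\,\widehat g(z)^2=\gamma\,\EX_{B_n}Q>0,
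\]
where we used $t_z\geq t>0$ and (\ref{mass}). It now follows from (\ref{ab}) that
\[
\left(\EX_{B_n}\left(w-\frac n2\right)Q(w)\right)^2=\frac{n^2}{4}\left((\EX_{B_n}Q)^2-ab\right)\leq\frac{n^2(1-\gamma^2)}{4}\,(\EX_{B_n}Q)^2 .
\]
Finally, $n^2(1-\gamma^2)=N^2-t^2+1-N^2/t^2\leq4\rho^2$, which proves (\ref{goal}).

Measuring distances from the zero vector, we get $\frac n2-R^*\leq\rho+1$. Since $n-\frac k2\geq\frac k2$, both $\rho+1$ and the lower bound on $\frac n2-R^*$ in Theorem \ref{tiet} equal $(1+O(k^{-1/3}))\sqrt{\frac k2(n-\frac k2)}$.
\finito

\section{Conclusion}\label{conc}

Two questions are not addressed by our argument.

\begin{itemize}
\item The support of our distribution is a union of full weight layers, so the construction gives no information about linear codes. In particular, we do not answer Bazzi's third question, which asks for linear codes of dual distance $d$ and covering radius $\frac n2-O(\sqrt{dn})$ when $d\to\infty$ and $d=o(n)$.

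\item Lemma \ref{pairs} holds for any distribution on $[0:n]$ in place of $B_n$, whereas Lemma \ref{key} uses unbiased bits. Is there an equally short estimate for biased bits, and hence for larger alphabets?
\end{itemize}

\end{document}
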